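\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}\newcommand{\ep}{\epsilon}\newcommand{\vt}{\vartheta}
\newcommand{\gq}{\mathfrak q}\newcommand{\gp}{\mathfrak p}\newcommand{\gX}{\mathfrak X}
\newcommand{\F}{\mathcal F}\newcommand{\W}{\mathcal W}\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\sI}{\mathsf I}\newcommand{\sJ}{\mathsf J}\newcommand{\bk}{\mathbf k}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\ket}{|0\rangle}\newcommand{\bra}{\langle0|}
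\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\bf\Large The Affine Quiver $W$-Algebra of Type $\widehat A_0$:\\[1mm]
Defining Relations, Kac Determinant\\[1mm] and Irreducible Characters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Konno and Oshima realized the generating function $T(u)$ of the Kimura--Pestun $W$-algebra of the Jordan quiver by vertex operators of $U_{q,t,p}(\mathfrak{gl}_{1,tor})$. We determine the algebra which $T(u)$ generates, for an arbitrary instanton parameter $0<|\gq|<1$. It is a quadratic algebra with a PBW basis, and its structure constants are explicit in terms of theta functions of nome $\gq$. We prove a product formula for its Kac determinant and compute the characters of all irreducible highest weight modules. The results hold at every value of the parameters where the structure constants are regular. In particular the instanton partition functions of the 5d and 6d lifts of the $\mathcal N=2^*$ $U(M)$ theory are determined by the defining relations.
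\end{abstract}

\section{Introduction}
The purpose of this paper is to give a presentation of the affine quiver $W$-algebra $W_{p,p^*}(\Gamma(\widehat A_0))$ and to work out its highest weight representations.

Kimura and Pestun \cite{KP} introduced this algebra through a free field current $T(u)=\sum_k T_ku^{-k}$. The current is an infinite sum of vertex operators labeled by partitions $\la$ and weighted by $\gq^{|\la|}$. The main result of Konno and Oshima \cite{KO} realizes it by the elliptic quantum toroidal algebra $U_{q,t,p}(\mathfrak{gl}_{1,tor})$, in the following sense.
\begin{itemize}
\item[1)] The elliptic currents are the screening currents, and $T(u)=\sum_\la\Phi^*_\la(u)\Phi_\la(u)$ for a value of $\gq$ fixed by the level.
\item[2)] Expectation values and traces of $T(u_1)\cdots T(u_M)$ are the instanton partition functions of the 5d and 6d lifts of the $\mathcal N=2^*$ $U(M)$ theory.
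\end{itemize}
Further vertex operators were constructed in \cite{KS}. Kimura and Noshita \cite{KN} placed $T(u)$ among the $qq$-characters of gauge origami and investigated quadratic relations between these. In these works the $W$-algebra is described by its free field realization. In finite type much more is available: see \cite{SKAO,Ko} for quadratic relations, and \cite{BP} for the Kac determinant of the deformed Virasoro algebra and its center at roots of unity. For the Jordan quiver we know of no earlier presentation, PBW theorem, determinant formula or character formula.

Set $(q_1,q_2,q_3,q_4)=(q,t^{-1},p,1/p^*)$, so that $q_1q_2q_3q_4=1$. Let $\vt$ be the odd theta function of the elliptic curve $\mathbb E=\C^\times/\gq^\Z$. We call the parameters \emph{admissible} if $q_1$ and $q_2$ have infinite order in $\mathbb E$. For all admissible parameters we prove the following.
\begin{itemize}
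\item[a)] The $W$-algebra is defined by the quadratic relations
\[
\sum_{k\ge0}f^{(a-b-1)}_k\,T_{a-k}T_{b+k}=0\qquad(a>b),
\]
solved for the products $T_aT_b$. The coefficients are given in \eqref{f}. The ordered monomials in the $T_k$ form a topological basis (Theorems \ref{thm:rel} and \ref{thm:PBW}).
\item[b)] With $\mathsf p$ the partition function, the Kac determinant in degree $n$ is (Theorem \ref{thm:Kac})
\[
\prod_{r,s\ge1,\ rs\le n}\left(-\frac{\vt(q_3^r)\vt(q_4^r)}{\vt(q_1^r)\vt(q_2^r)}\right)^{\mathsf p(n-rs)}.
\]
\item[c)] Let $\ell_3,\ell_4$ be the orders of $q_3,q_4$ in $\mathbb E$, and $g$ the order of the subgroup they generate. Put $Q^\infty=0$. Every non-trivial irreducible highest weight module has the character (Theorem \ref{thm:char})
\[
\frac{(Q^{\ell_3};Q^{\ell_3})_\infty\,(Q^{\ell_4};Q^{\ell_4})_\infty}{(Q;Q)_\infty\,(Q^g;Q^g)_\infty}.
\]
\end{itemize}
Admissibility cannot be weakened, because by b) every other point lies on a pole of some structure constant. By the $W$-algebra we always mean the algebra generated by $T(u)$. We do not discuss whether it exhausts the commutant of the screening charges.

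Our main outside input is the duality formula of Fukuda, Ohkubo and Shiraishi \cite{FOS1}, which extends a theorem of Carlsson, Nekrasov and Okounkov \cite{CNO}. Taking its trace, as in \cite{FOS2}, converts the correlation functions of $T(u)$ into the M-string partition functions of \cite{HIKLV}. We claim no novelty for this step. We also use an operator form of Zamolodchikov's residue formula \cite{Z,FL}. Its proof groups pairs of partitions into families, as Sysoeva and Bykov \cite{SB} did for the partition function.

The plan of the paper is the following. In $\S$2 we recall $T(u)$. In $\S$3 we compute the Kac determinant. The relations and the PBW theorem are given in $\S$4, and the characters in $\S$5. In $\S$6 we return to the instanton partition functions. Appendices A and B contain the proofs of Proposition \ref{prop:res} and Lemma \ref{lem:reg}.

\section{The Generating Function $T(u)$}
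\subsection{Notation}
We write $\gq=e^{2\pi i\tau}$ and $q_j=e^{2\pi i\ep_j}$ with $\sum_j\ep_j=0$. This fixes the square roots of monomials. The parameter space is $\gX=\{(\tau,\ep_1,\ep_2,\ep_3)\mid \mathrm{Im}\,\tau>0\}$. For a monomial $\omega$ set
\[
[\omega]=\omega^{-1/2}-\omega^{1/2},\qquad
\vt(\omega)=[\omega](\gq\omega;\gq)_\infty(\gq/\omega;\gq)_\infty,\qquad
\phi(\omega)=\frac{[q_3\omega]}{[\omega]}.
\]
These functions are extended multiplicatively, for example $\vt(\sum n_\omega\omega)=\prod\vt(\omega)^{n_\omega}$. We denote by $A^{(m)}$ the result of raising all variables in $A$ to the $m$-th power, and put $A^*=A^{(-1)}$ and $\Exp(A)=\exp\sum_{m>0}A^{(m)}/m$. Let
\[
\hbar=q_1q_2,\qquad P=(1-q_1)(1-q_2),\qquad
\sigma=\frac{[q_3][q_4]}{[q_1][q_2]}=\frac{(1-q_3)(1-q_4)}{P^*}.
\]
For a partition $\la$, of length $l(\la)$, set $B_\la=\sum_{(i,j)\in\la}q_1^{j-1}q_2^{i-1}$ and $D_\la=1-PB_\la$. The standard formula in terms of arm and leg lengths reads
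\begin{align}
E_{\la\mu}&:=\frac{1-D_\la^*D_\mu}{P^*}=B_\la^*+\hbar B_\mu-PB_\la^*B_\mu\label{E}\\
&\phantom{:}=\sum_{s\in\la}q_1^{-a_\la(s)}q_2^{l_\mu(s)+1}+\sum_{s\in\mu}q_1^{a_\mu(s)+1}q_2^{-l_\la(s)}.\label{armleg}
\end{align}
One has $E_{\mu\la}=\hbar E_{\la\mu}^*$. The Nekrasov function of \cite{KO,FOS2} is $N_{\la\mu}(x)=\prod_{\omega\in E_{\la\mu}}(1-x/\omega)$.

\subsection{Definition}
Free fields are taken over $\R=\C(q_1^{1/2},q_2^{1/2})[q_3^{\pm1/2}][[\gq]]$. Consider the Heisenberg algebra
\[
[y_m,y_n]=-\frac{\sigma^{(m)}}m\,\delta_{m+n,0}\qquad(m,n\ne0)
\]
and its Fock spaces $\F=\R[y_{-1},y_{-2},\dots]\ket$ and $\F^*=\bra\R[y_1,y_2,\dots]$. Set $\Lambda(A)={:}\exp\sum_{m\ne0}y_{-m}A^{(m)}{:}$ and define
\begin{equation}\label{T}
T(u)=\sum_{k\in\Z}T_ku^{-k}=\frac1Z\sum_\la\gq^{|\la|}\phi(E_{\la\la})\Lambda(uD_\la),\qquad
Z=\sum_\la\gq^{|\la|}\phi(E_{\la\la}).
\end{equation}
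Up to a scalar this is the current of \cite{KP} and \cite[$\S$5.2]{KO}. Our $\gq$ is $p$ times the one in \cite{KO}. It becomes a free parameter there if one inserts a factor $z^{|\la|}$ in $\sum_\la\Phi^*_\la(u)\Phi_\la(u)$.

The function $\phi(\omega)\phi(\hbar/\omega)=\Exp((1-q_3)(1-q_4)\omega)$ is symmetric in $q_3,q_4$, and hence so is $T(u)$. From $\Lambda(A)\Lambda(A')=\Exp(-\sigma A^*A')\Lambda(A+A')$ we get
\begin{equation}\label{F}
F(u_1,\dots,u_M):=\prod_{i<j}\Exp\Bigl(\sigma\frac{u_j}{u_i}\Bigr)\,T(u_1)\cdots T(u_M)
=\frac1{Z^M}\sum_\bla\gq^{|\bla|}\phi(\cK_\bla)\Lambda(\cD_\bla).
\end{equation}
Here $\bla=(\la^1,\dots,\la^M)$ runs over $M$-tuples of partitions, and
\[
\cU=\sum_iu_i,\qquad\cD_\bla=\sum_iu_iD_{\la^i},\qquad
\cK_\bla=\sum_{i,j}\frac{u_j}{u_i}E_{\la^i\la^j}=\frac{\cU\cU^*-\cD_\bla\cD_\bla^*}{P^*}.
\]
At each order in $\gq$ the matrix elements of $F$ are symmetric rational functions, expanded in the ratios $u_{i+1}/u_i$.

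\subsection{The Gram matrix}
Put $T_{-\la}=T_{-\la_1}\cdots T_{-\la_l}$ and $T_\la=T_{\la_l}\cdots T_{\la_1}$, and let
\[
G_n=\bigl(\bra T_\la T_{-\mu}\ket\bigr)_{|\la|=|\mu|=n}.
\]
Let $U_n^-$ and $U_n^+$ be the matrices which express the $T_{-\mu}\ket$ and the $\bra T_\la$ in monomials in the $y_m$. Let $e_r(n)=\sum_{s\ge1}\mathsf p(n-rs)$ be the total number of parts equal to $r$ in the partitions of $n$. We write $\doteq$ for equality up to a non-zero complex constant.

\begin{lem}\label{lem:U}
The matrices $U_n^\pm$ are invertible over $\R$, and
\begin{equation}\label{UHU}
\det G_n\doteq\det U_n^+\det U_n^-\prod_r(\sigma^{(r)})^{e_r(n)}.
\end{equation}
At $\gq=0$ one has $\det G_n=\prod_r(-\sigma^{(r)})^{e_r(n)}$.
\end{lem}
\begin{proof}
Formula \eqref{UHU} holds because the monomials in the $y_m$ are orthogonal. Identify $my_{-m}$ with the power sums. At $\gq=0$, formula \eqref{F} shows that $T_{-\la}\ket$ is the complete symmetric function $h_\la$ plus a combination of $h_\mu$ with $\mu>\la$ in the dominance order. The same holds in $\F^*$. The $h_\la$ form a basis whose Gram determinant for the Hall pairing is $1$.
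\end{proof}

\section{Correlation Functions and the Kac Determinant}
\subsection{The duality formula}
Take an auxiliary Fock space $\mathsf F$ with $[b_m,b_{-m}]=-1/(mP^{(-m)})$ for $m>0$, and with degree operator $d$. Set
\[
\Gamma_{\la\mu}=\exp\Bigl(\sum_{m>0}b_{-m}(D_\la-q_3D_\mu)^{(m)}\Bigr)\exp\Bigl(\sum_{m>0}b_m(D^*_\la-q_4D^*_\mu)^{(m)}\Bigr).
\]
With $\nu^0=\nu^M=\emptyset$, define an operator on $\mathsf F^{\otimes M}$ by
\[
\mathcal V=\sum_{\nu^1,\dots,\nu^{M-1}}\ \prod_{i=1}^{M-1}\frac{(u_{i+1}/u_i)^{|\nu^i|}}{[E_{\nu^i\nu^i}]}\ \bigotimes_{i=1}^M\,[q_3E_{\nu^{i-1}\nu^i}]\,\Gamma_{\nu^{i-1}\nu^i}.
\]

\begin{thm}[\cite{CNO,FOS1}]\label{thm:FOS}
The vacuum matrix element of $\mathcal V$ is $\langle\mathcal V\rangle=\prod_{i<j}\Exp(-\sigma u_j/u_i)$. The generalized Macdonald functions form a basis $P_\bla$ of $\mathsf F^{\otimes M}$, with $\deg P_\bla=|\bla|$, in which the diagonal entries of $\mathcal V/\langle\mathcal V\rangle$ are $\phi(\cK_\bla)$.
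\end{thm}

Here is the dictionary. In the notation of \cite[$\S$2]{FOS2}, $\mathcal V/\langle\mathcal V\rangle$ is the vertical composition $\mathcal T^V$ of $M$ operators $\Phi^{\rm cr}$, with $(q,t)=(q_1,q_2^{-1})$ and $v_i=(t/q)^{1/2}u_i/q_3$. The vertical spectral parameters are absorbed in the $b_m$. The $P_\bla$ depend only on the ratios $u_i/u_j=v_i/v_j$, so they are the same in the source and the target. The second assertion is the diagonal part of the formula for changing the preferred direction \cite[$\S$5]{FOS1}. The first follows from the theorem of \cite{CNO}, by which the operator \eqref{Ext} below is at $\gq=0$ a vertex operator with contraction $\Exp(-\sigma u_2/u_1)$.

On the space $V$ with basis $|\la)$, $\la$ a partition, define
\begin{equation}\label{Ext}
\cE(u)|\mu)=\sum_\la u^{|\la|-|\mu|}\frac{\vt(q_3E_{\la\mu})}{\vt(E_{\la\la})}\,|\la),\qquad\cE(u)=\sum_k\cE_ku^{-k}.
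\end{equation}

\begin{prop}\label{prop:corr}
Let $n_i=k_1+\dots+k_i$ and $n_M=0$. Then
\begin{equation}\label{corr}
\bra T_{k_1}\cdots T_{k_M}\ket=(\emptyset|\cE_{k_1}\cdots\cE_{k_M}|\emptyset)
=\sum_{|\nu^i|=n_i}\frac{\prod_{i=1}^M\vt(q_3E_{\nu^{i-1}\nu^i})}{\prod_{i=1}^{M-1}\vt(E_{\nu^i\nu^i})}.
\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:FOS} and \eqref{F}, $\tr\gq^d\mathcal V=Z^M\bra T(u_1)\cdots T(u_M)\ket$. On the other hand, the trace formula for vertex operators and \eqref{E} give
\begin{align*}
\tr\gq^d\Gamma_{\la\mu}
&=\Exp\Bigl(\frac{\gq}{1-\gq}\Bigl(1-\frac{(D_\la-q_3D_\mu)(D^*_\la-q_4D^*_\mu)}{P^*}\Bigr)\Bigr)\\
&=\Exp\Bigl(\frac{\gq}{1-\gq}\bigl(1-\sigma+E_{\la\la}+E_{\mu\mu}^*-q_3E_{\la\mu}-(q_3E_{\la\mu})^*\bigr)\Bigr).
\end{align*}
Since $\vt(A)=[A]\Exp(-\frac\gq{1-\gq}(A+A^*))$, we obtain $\tr\gq^d\mathcal V=Z_0^M(\emptyset|\cE(u_1)\cdots\cE(u_M)|\emptyset)$ with $Z_0=\Exp(\frac{\gq}{1-\gq}(1-\sigma))$. The case $M=1$ gives $Z_0=Z$.
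\end{proof}

From now on we regard \eqref{corr} as a meromorphic function on $\gX$, and identify rational expressions in such functions with their $\gq$-expansions.

\subsection{The determinant formula}
The Jacobi group $SL_2(\Z)\ltimes(\Z^3\times\Z^3)$ acts on $\gX$. Let $I(\ep)$ be an integral quadratic form. We say that $f$ has \emph{index} $I$ if
\begin{align*}
f\Bigl(\frac{a\tau+b}{c\tau+d},\frac\ep{c\tau+d}\Bigr)&=e^{\pi icI(\ep)/(c\tau+d)}f(\tau,\ep),\\
f(\tau,\ep+m\tau+n)&=(-1)^{I(m)+I(n)}e^{-\pi i(I(\ep+m\tau)-I(\ep))/\tau}f(\tau,\ep).
\end{align*}
A ratio $\prod_j\vt(e^{2\pi ix_j})/\vt(e^{2\pi ix'_j})$, with integral linear forms $x_j,x'_j$, has index $\sum_j(x_j^2-x_j'^2)$.

\begin{lem}\label{lem:index}
The function \eqref{corr} has index $\ep_1\ep_2\sum_ik_i^2-2\ep_3\ep_4\sum_in_i$. In particular the $(\la,\mu)$ entry of $G_n$ has index $I_\la+I_\mu$, where $I_\la=\ep_1\ep_2\sum_i\la_i^2-\ep_3\ep_4\sum_j\la_j'^2$.
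\end{lem}
\begin{proof}
We use \eqref{E}. Through the terms $B^*$ and $\hbar B$, a box of $\nu^i$ of weight $e^{2\pi ix}$ contributes
\[
(x-\ep_3)^2+(x-\ep_4)^2-x^2-(x-\ep_3-\ep_4)^2=-2\ep_3\ep_4 .
\]
For every monomial $\omega$, the function $\vt(P\omega)$ has index $2\ep_1\ep_2$. So the remaining terms contribute $2\ep_1\ep_2\sum(n_i^2-n_{i-1}n_i)=\ep_1\ep_2\sum k_i^2$. The last assertion follows from $\sum_i(2i-1)\la_i=\sum_j\la_j'^2$.
\end{proof}

\begin{thm}\label{thm:Kac}
\begin{equation}\label{Kac}
\det G_n=\prod_{r=1}^n\left(-\frac{\vt(q_3^r)\vt(q_4^r)}{\vt(q_1^r)\vt(q_2^r)}\right)^{e_r(n)}.
\end{equation}
\end{thm}
\begin{proof}
Conjugation permutes the partitions of $n$. Hence $\det G_n$ has index
\[
2\sum_\la I_\la=2(\ep_1\ep_2-\ep_3\ep_4)\sum_rr^2e_r(n).
\]
The right hand side has the same index, because $\ep_3^2+\ep_4^2-\ep_1^2-\ep_2^2=2(\ep_1\ep_2-\ep_3\ep_4)$.

By \eqref{UHU}, $\det G_n$ vanishes along $\gX_\ell=\{\ep_3=1/\ell\}$ to order at least $\sum_{\ell\mid r}e_r(n)$. The Jacobi group permutes transitively the hypersurfaces on which $q_3$ has order $\ell$ in $\mathbb E$. So the same bound holds along each of them. By symmetry it also holds for $q_4$. For generic $(\tau,\ep_1,\ep_2)$ this accounts for all zeros in $\ep_3$ of the right hand side, with multiplicity. By \eqref{corr}, $\det G_n$ is entire in $\ep_3$. The ratio of the two sides is therefore an entire elliptic function of $\ep_3$, hence independent of $\ep_3$.

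Now put $q_3=q_1^{-1}$, so that $q_4=q_2^{-1}$. If $\la\ne\emptyset$, then $q_1$ occurs in $E_{\la\la}$, and $\phi(E_{\la\la})=0$. Thus $T(u)=\Lambda(u)$, and neither side of \eqref{Kac} depends on $\gq$. They agree by Lemma \ref{lem:U}.
\end{proof}

\begin{cor}\label{cor:iso}
Over the fraction field of $\R$, the map $T_{-\la}\ket\mapsto\cE_{-\la}|\emptyset)$ is an isomorphism $\F\to V$ which carries $T(u)$ to $\cE(u)$.
\end{cor}
\begin{proof}
Since $G_n$ is invertible, both families are bases. By \eqref{corr}, the matrices of $T_k$ and $\cE_k$ from degree $n+k$ to degree $n$ are both equal to $G_n^{-1}(\bra T_\la T_kT_{-\mu}\ket)_{\la,\mu}$.
\end{proof}

\section{Defining Relations}
\subsection{The quadratic relations}
For $r,s\ge1$ set
\[
\Omega_{rs}=\sum_{i=1-r}^r\sum_{j=1-s}^sq_1^iq_2^j,\qquad R_{rs}=\frac{[q_3\Omega_{rs}]}{[\Omega_{rs}-1]}.
\]

\begin{prop}\label{prop:res}
At each order in $\gq$, the poles of the matrix elements of $F(z,w)$ in $zw\ne0$ are simple and lie on $w/z=(q_1^rq_2^s)^{\pm1}$ with $r,s\ge1$. Moreover
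\[
\lim_{w\to q_1^rq_2^sz}\bigl(1-q_1^rq_2^sz/w\bigr)F(z,w)=\gq^{rs}R_{rs}\,F(q_1^rz,q_2^sz).
\]
\end{prop}
The proof is in Appendix \ref{appA}.

We cancel these infinitely many poles against those of a second copy of the algebra. A tilde denotes the substitution
\[
(q_1,q_2,q_3,q_4)\mapsto(q_1,\,q_2^{-1},\,q_2q_3,\,q_2q_4),
\]
with $\gq$ unchanged. It is an analogue of the reflection $c\mapsto26-c$ of the Virasoro central charge. One checks that $\sigma+\tilde\sigma=1$.

\begin{prop}\label{prop:S}
Let $\mathcal S(z)=\sum_n\mathcal S_nz^{-n}=T(z)\otimes\tilde T(z)$ on $\F\otimes\tilde\F$. Then $\mathcal S_{n+1}\mathcal S_n=0$ for all $n\in\Z$.
\end{prop}
\begin{proof}
We have $\mathcal S(z)\mathcal S(w)=(1-w/z)F(z,w)\otimes\tilde F(z,w)$. So a matrix element of $\mathcal S_{n+1}\mathcal S_n$ is the residue at $x=0$ of $\rho(x)dx/x$, where
\[
\rho(w/z)=(zw)^n(z-w)\,\psi(z,w)\tilde\psi(z,w)
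\]
and $\psi,\tilde\psi$ are homogeneous matrix elements of $F,\tilde F$ of total degree $-2n-1$. They are symmetric, so $\rho(x)dx/x$ is invariant under $x\mapsto1/x$. By the residue theorem, it suffices to show that the residues at $q_1^rq_2^s$ and $q_1^rq_2^{-s}$ cancel.

We compute them by Proposition \ref{prop:res} at $(z,w)=(1,q_1^rq_2^s)$ and $(q_2^s,q_1^r)$. They are the product of $\gq^{rs}(q_1^rq_2^s)^n\psi(q_1^r,q_2^s)\tilde\psi(1,q_1^rq_2^s)$ with
\[
(1-q_1^rq_2^s)R_{rs}\qquad\text{and}\qquad(q_2^s-q_1^r)\tilde R_{rs},
\]
respectively. Since $\tilde\Omega_{rs}=q_2^{-1}\Omega_{rs}$, the numerators of $R_{rs}$ and $\tilde R_{rs}$ agree, and
\[
\frac{\tilde R_{rs}}{R_{rs}}=\prod_{i=1-r}^r\frac{[q_1^iq_2^s]}{[q_1^iq_2^{-s}]}=\frac{[q_1^rq_2^s]}{[q_1^{-r}q_2^s]}=\frac{1-q_1^rq_2^s}{q_1^r-q_2^s}.\qedhere
\]
\end{proof}

For $N,k\ge0$, with $(N)$ the one-row partition, define
\begin{equation}\label{f}
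f_k^{(N)}=\frac1{\prod_{j=0}^{N-1}\vt(q_1^{-j}q_2q_3)}\sum_{|\la|=k}
\frac{\vt(q_2q_3\tilde E_{(N)\la})\,\vt(q_2q_3\tilde E_{\la\emptyset})}{\vt(\tilde E_{\la\la})}.
\end{equation}
Then $f_0^{(N)}=1$, and for instance
\[
f_1^{(0)}=-\frac{\vt(q_1q_3)\vt(q_2q_3)}{\vt(q_1)\vt(q_2)},\qquad f_1^{(1)}=\frac{\vt(q_3)\vt(q_4)}{\vt(q_1)\vt(q_2)}.
\]

\begin{thm}\label{thm:rel}
The modes of $T(u)$ satisfy
\begin{equation}\label{rel}
\sum_{k\ge0}f_k^{(a-b-1)}\,T_{a-k}T_{b+k}=0\qquad(a>b).
\end{equation}
\end{thm}
\begin{proof}
By Corollary \ref{cor:iso} we may replace $\tilde T$ by $\tilde\cE$ in $\mathcal S_{b+1}\mathcal S_b=0$. In the second factor take the matrix element from $\emptyset$ to $(N)$, where $N=a-b-1$. The contributing terms are $T_{a-k}T_{b+k}\otimes\tilde\cE_{k-N}\tilde\cE_{-k}$ with $k\ge0$. Divide by the coefficient of the term $k=0$.
\end{proof}

\subsection{The algebra $\W$ and its PBW basis}
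A word $T_\bk=T_{k_1}\cdots T_{k_M}$ is \emph{ordered} if $k_1\le\dots\le k_M$. Its \emph{tails} are the sums $k_j+\dots+k_M$, and its \emph{height} is the largest tail. A word of height greater than $n$ kills all vectors of degree at most $n$.

Each relation \eqref{rel} contains finitely many unordered words. Eliminating them successively, we obtain the equivalent system
\begin{equation}\label{str}
T_aT_b=\sum_{a'\le b',\ a'+b'=a+b}C_{ab}^{a'b'}\,T_{a'}T_{b'}\qquad(a>b).
\end{equation}
The structure constants $C_{ab}^{a'b'}$ are polynomials in the $f_k^{(N)}$. They are invariant under a common shift of the four indices.

\begin{lem}
The $C_{ab}^{a'b'}$ are holomorphic at every admissible point of $\gX$.
\end{lem}
\begin{proof}
By \eqref{f} and \eqref{armleg}, each component of the polar divisor is contained in $\{\omega\in\gq^\Z\}$ for some $\omega\ne1$ among
\[
q_1^{-j}q_2q_3,\qquad q_1^iq_2^j\qquad(i,j\ge0).
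\]
After a shift we may assume $b'<0$. Then $C_{ab}^{a'b'}$ is a coordinate of $T_aT_b\ket$ in the basis $T_{-\la}\ket$. It can thus be computed from $G_n^{-1}$ and \eqref{corr}. By Theorem \ref{thm:Kac}, the same component is contained in $\{\omega'\in\gq^\Z\}$ for some $\omega'\ne1$ among
\[
q_3^r,\qquad q_4^r,\qquad q_1^iq_2^{-j}\qquad(i,j\ge0).
\]
The linear forms $\log\omega$ and $\log\omega'$ must be proportional. This happens only if both are multiples of $\ep_1$ or both are multiples of $\ep_2$.
\end{proof}

Let $\mathcal A_{M,k}$ be the space of formal sums of words of length $M$ with $\sum_i k_i=k$, having finitely many terms below any given height. We give it the topology defined by the height.

\begin{df}
At an admissible point, $\W$ is the quotient of the algebra $\bigoplus_{M,k}\mathcal A_{M,k}$ by the closed ideal generated by \eqref{str}. We define $\W$ over the fraction field of $\R$ in the same way.
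\end{df}

An application of \eqref{str} inside a word raises one tail and fixes the others. Modulo words of height greater than $n$, the process therefore terminates. Fixing an order of the steps, we obtain a continuous map $\mathrm{nf}$ from $\mathcal A_{M,k}$ to sums of ordered words. Its coefficients are polynomials in the structure constants.

In particular the matrices of the $T_k$ in the basis $T_{-\la}\ket$ of $\F$ can be evaluated at any admissible point. We call the resulting $\W$-module $\M=\bigoplus_n\M_n$ the \emph{Verma module}. It is universal among graded modules generated by a vector $v$ with $T_0v=v$ and $T_kv=0$ for $k>0$. The relations \eqref{rel} are invariant under the anti-automorphism $T_k\mapsto T_{-k}$. Hence $G_n$ is symmetric and defines a contravariant form on $\M$.

\begin{thm}\label{thm:PBW}
{\rm(i)} At every admissible point the ordered words form a topological basis of $\W$.

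{\rm(ii)} Over the fraction field of $\R$, an element of $\mathcal A_{M,k}$ acts by zero on $\F$ if and only if it vanishes in $\W$. The same holds for $\M$ at each admissible point where $q_3,q_4$ have infinite order in $\mathbb E$.
\end{thm}
\begin{proof}
In (ii) all $G_n$ are invertible. Suppose that $\sum\alpha_{\la\mu}T_{-\la}T_0^{M-l(\la)-l(\mu)}T_\mu$ acts by zero, and let $n$ be the least value of $|\mu|$ with a non-zero coefficient. For $v$ of degree $n$ we get
\[
\sum_{\la,\ |\mu|=n}\alpha_{\la\mu}\,\bra T_\mu v\rangle\,T_{-\la}\ket=0 .
\]
This contradicts the invertibility of $G_n$. So the ordered words act independently, which proves (ii).

It follows that $\mathrm{nf}$ annihilates every product of a word, a relation and a word over the fraction field of $\R$. This is a family of polynomial identities among the structure constants, so it holds at every admissible point. There $\mathrm{nf}$ annihilates the closed ideal and fixes the ordered words, which proves (i).
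\end{proof}

\section{Irreducible Representations}
We consider graded modules which are bounded below. An irreducible one with finite dimensional components is generated by a vector $v$ with $T_kv=0$ for $k>0$ and $T_0v=hv$. The relations are homogeneous in the length. So for $h=0$ the module is the \emph{trivial} one, of dimension one with $T(u)=0$. For $h\ne0$ it is obtained by the automorphism $T(u)\mapsto hT(u)$ from the irreducible quotient $L$ of $\M$. We have $\dim L_n=\rank G_n$, and we set $\ch L=\sum_nQ^n\dim L_n$.

\begin{thm}\label{thm:char}
Let $\gp\in\gX$ be admissible. Let $\ell_3,\ell_4$ be the orders of $q_3,q_4$ in $\mathbb E$, and $g$ the order of the subgroup they generate. Then, with $Q^\infty=0$,
\[
\ch L=\frac{(Q^{\ell_3};Q^{\ell_3})_\infty\,(Q^{\ell_4};Q^{\ell_4})_\infty}{(Q;Q)_\infty\,(Q^g;Q^g)_\infty}.
\]
\end{thm}

For $\ell_3=\ell_4=\infty$ this is Theorem \ref{thm:Kac}. By Lemma \ref{lem:index}, the Jacobi group changes $G_n$ only by invertible diagonal factors. So when $\ell=\ell_3$ is finite we may assume $\gp\in\gX_\ell$, that is $q_3=\zeta:=e^{2\pi i/\ell}$.

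\subsection{Central elements}
At $q_3=\zeta$ the $y_{\ell m}$ are central. Let $T'(u)$ be the current \eqref{T} with parameters $(q_1^\ell,q_2^\ell,1,q_4^\ell;\gq^\ell)$, built from $y'_m=\ell y_{\ell m}$. Define $\gamma_r(\gq)=1+O(\gq)$ by
\[
\frac{\vt(q_3^r)\vt(q_4^r)}{\vt(q_1^r)\vt(q_2^r)}=\sigma^{(r)}\gamma_r(\gq).
\]
By \eqref{UHU} and \eqref{Kac} the first of the following identities holds in $\R$. It can thus be specialized in $q_3$, and the second is its version for $T'$:
\begin{equation}\label{UU}
\det U_n^+U_n^-\doteq\prod_r\gamma_r(\gq)^{e_r(n)},\qquad
\det U_n'^+U_n'^-\doteq\prod_k\gamma_{\ell k}(\gq^\ell)^{e_k(n)}.
\end{equation}

\begin{lem}\label{lem:c}
At $q_3=\zeta$ there are sums of ordered words $c_k=T_k^\ell+\cdots\in\mathcal A_{\ell,\ell k}$ such that $c_k=\pm T'_k$ as normally ordered series in the $y_m$. The sum $c_{k+1}$ is obtained from $c_k$ by the shift $T_a\mapsto T_{a+1}$.
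\end{lem}
\begin{proof}
Put $q_3=\zeta$ and $u_i=\zeta^iz$ in \eqref{F} with $M=\ell$. No denominator vanishes. By \eqref{pi0}, the monomial $1$ occurs in $E_{\la\mu}$ unless $\la\subset\mu$. So $\phi(\cK_\bla)=0$ unless $\la^i\subset\la^{i-1}$ for all $i\in\Z/\ell\Z$, that is, unless all $\la^i$ are equal. In that case the factors cancel and $\phi(\cK_\bla)=1$. Hence at this point $F=\bra F\ket\,T'(z^\ell)$, with $\bra F\ket=1+O(\gq)$.

For generic $q_3$, applying $\mathrm{nf}$ gives $F(u_1,\dots,u_\ell)=\sum_\bk\psi_\bk(u)T_\bk$, summed over ordered words. This is an identity of normally ordered series, since the Heisenberg algebra acts faithfully on $\F$. Shift invariance gives $\psi_{\bk+(1,\dots,1)}=\psi_\bk/(u_1\cdots u_\ell)$. If $k_\ell\le0$, then $\psi_\bk$ is a coordinate of $F\ket$ in the basis $T_{-\la}\ket$. So by Lemma \ref{lem:U} all $\psi_\bk$ can be evaluated at the above point. Finally $\psi_{(k,\dots,k)}=(u_1\cdots u_\ell)^{-k}\bra F\ket$, which gives the leading coefficient.
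\end{proof}

Call a partition \emph{regular} if each part occurs fewer than $\ell$ times. Let $\bar G_n$ be the submatrix of $G_n$ indexed by the regular partitions. Set
\[
\chi_\ell=\frac{(Q^\ell;Q^\ell)_\infty}{(Q;Q)_\infty}=\sum_n\bar{\mathsf p}(n)Q^n,\qquad
\Xi_j=\sum_{\ell_j\mid r,\ g\nmid r}\frac{Q^r}{1-Q^r}\quad(j=3,4),
\]
with $\Xi_j=0$ if $\ell_j=\infty$. The number $\bar{\mathsf p}(n)$ counts the regular partitions of $n$, and also those with no part divisible by $\ell$.

\begin{lem}\label{lem:minor}
Let $\gp$ be admissible with $\ell=\ell_3<\infty$. On the line through $\gp$ along which $\tau,\ep_1,\ep_3$ are constant, one has $\rank G_n\le\bar{\mathsf p}(n)$ and
\[
\sum_nQ^n\ord_\gp\det\bar G_n=\chi_{\ell_3}\Xi_4 .
\]
\end{lem}
\begin{proof}
We work at $q_3=\zeta$. Write $\F=\bar\F\otimes\F'$, where $\F'$ is generated by the $y_{-\ell m}$ and $\bar\F$ by the other $y_{-m}$. The form factors through the projection to $\bar\F$, which bounds the rank. Let $\bar U_n^\pm$ be the matrices of the projections of the regular covectors and vectors.

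Each partition $\nu$ is uniquely the union of a regular partition $\la$ and $\ell$ copies of a partition $\mu$. Put $c_{-\mu}=c_{-\mu_1}c_{-\mu_2}\cdots$. Then
\begin{equation}\label{tri}
c_{-\mu}T_{-\la}\ket=T_{-\nu}\ket+\sum_{\kappa>\nu}(\cdots)\,T_{-\kappa}\ket .
\end{equation}
Indeed $c_{-k}$ is central, so it can be inserted at the place of $T_{-k}^\ell$ in $T_{-\nu}$. The other words in $c_{-k}$ have larger tails than $T_{-k}^\ell$, and \eqref{str} only raises tails. The same holds for covectors.

With respect to the degree in $\F'$, the matrix of the vectors \eqref{tri} is block triangular. Up to signs its diagonal blocks are $\bar U^-_{n-\ell j}\otimes U'^-_j$. Therefore
\[
\det U_n^\pm=\pm\prod_j(\det\bar U^\pm_{n-\ell j})^{\mathsf p(j)}(\det U'^\pm_j)^{\bar{\mathsf p}(n-\ell j)} .
\]
Let $\bar e_r(n)$ be the coefficient of $Q^n$ in $\chi_\ell Q^r/(1-Q^r)$. We solve this recursion with \eqref{UU} and multiply by the determinant of the form on $\bar\F$. The result is
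\[
\det\bar G_n\doteq\prod_{\ell\nmid r}\bigl(\sigma^{(r)}\gamma_r(\gq)\bigr)^{\bar e_r(n)}\prod_{\ell\mid r}\Bigl(\frac{\gamma_r(\gq)}{\gamma_r(\gq^\ell)}\Bigr)^{\bar e_r(n)},
\]
an identity of meromorphic functions on $\gX_\ell$. For $\ell\mid r$ we have
\begin{equation}\label{g}
q_4^r\in\gq^{\ell\Z}\iff q_4^{r/\ell}\in\zeta^\Z\gq^\Z\iff g\mid r .
\end{equation}
So the $r$-th factor has a simple zero at $\gp$ if $\ell_4\mid r$ and $g\nmid r$. Otherwise it is finite and non-zero.
\end{proof}

This proves Theorem \ref{thm:char} when exactly one of $\ell_3,\ell_4$ is finite.

For $k>0$ the vector $c_{-k}\ket$ lies in the kernel of the form, and all its terms except $T_{-k}^\ell\ket$ are regular. Its coordinates are thus obtained by inverting $\bar G_{\ell k}$. By shift invariance, every coefficient of every $c_j$ is such a coordinate. These coefficients are therefore meromorphic on $\gX_\ell$, and near an admissible point they can have poles only where $q_4$ is torsion.

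\begin{lem}\label{lem:reg}
If $\gp\in\gX_\ell$ is admissible and $\ell=\ell_3\le\ell_4<\infty$, then the coefficients of the $c_k$ are holomorphic at $\gp$.
\end{lem}
The proof is in Appendix \ref{appB}.

We extend $c_k$ to $\gX$ by taking its coefficients independent of $\delta=\ep_3-1/\ell$.

\begin{lem}\label{lem:pair}
Let $l(\mu)=l(\kappa)=i$, and let $X,X'$ be words. Then $\bra Xc_{-\mu}X'\ket$ and $\bra Xc_\kappa X'\ket$ are $O(\delta^i)$, and
\[
\bra Xc_\kappa c_{-\mu}X'\ket=\delta_{\kappa\mu}\,n_\mu\,\delta^i\,\beta_{\mu_1}\cdots\beta_{\mu_i}\bra XX'\ket+O(\delta^{i+1}).
\]
Here $n_\mu$ is a non-zero constant, and at an admissible point of $\gX_\ell$ one has $\beta_k\ne0$ unless $g\mid\ell k$.
\end{lem}
\begin{proof}
We compute in the Heisenberg algebra, where $c_k=\pm T'_k+O(\delta)$. For $k>0$ every term of $T'_{-k}$ contains some $y_{-\ell m}$ with $m>0$. Moving it to $\bra$ produces a factor $\delta$. Induction on $i$ gives the first estimate, and the second is symmetric.

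Give weight $1$ to all $y_{\ell m}$, weight $2$ to $\delta$, and weight $0$ to the other $y_m$. Normal ordering does not lower the weight. For $k>0$ we have $T'_{\pm k}=a_k^\pm y'_{\pm k}$ up to terms of weight at least $2$. Wick's theorem now gives the formula, with
\[
\beta_k=a_k^+a_k^-\,\partial_\delta\sigma^{(\ell k)}\big|_{\delta=0}.
\]
The matrices $U'^\pm_n$ are triangular with diagonal entries $\prod_ja^\pm_{\la_j}$. So \eqref{UU} gives $a_k^+a_k^-=\gamma_{\ell k}(\gq^\ell)$. Thus $\beta_k$ is a non-vanishing multiple of the theta function of nome $\gq^\ell$ at $q_4^{\ell k}$, and \eqref{g} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}\label{sec:J}
We use the Jantzen filtration \cite{J} in the following form. Take a line through $\gp$ with local ring $\mathcal O$ and coordinate $\varepsilon$. Let $\cL$ be the quotient of the Verma module over $\mathcal O$ by the kernel of the form. Let $J^i\subset\cL/\varepsilon\cL$ be the image of the set of vectors all of whose pairings are divisible by $\varepsilon^i$. The $J^i$ are submodules and $J^0/J^1=L$. The sum $\sum_{i\ge1}\dim J_n^i$ is the order of the determinant of the form on $\cL_n$.

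By symmetry it remains to treat the case $\ell=\ell_3\le\ell_4<\infty$. Take the line on which $\tau,\ep_1,\ep_4$ are constant, with coordinate $\delta$. We apply Lemma \ref{lem:minor} with $q_3$ and $q_4$ exchanged. The $\ell_4$-regular vectors span a sublattice of $\cL_n$ of full rank. Hence, coefficientwise,
\begin{equation}\label{upper}
\ch J^0=\chi_{\ell_4},\qquad\sum_{i\ge1}\ch J^i\le\chi_{\ell_4}\Xi_3 .
\end{equation}

Choose vectors $x=T_{-\la}\ket$ whose images form a basis of $L$. Let $\mu$ run over the partitions of length $i$ all of whose parts $k$ satisfy $g\nmid\ell k$. By Lemma \ref{lem:reg}, the vectors $c_{-\mu}x$ and the corresponding covectors are holomorphic at $\gp$. By Lemma \ref{lem:pair} these vectors lie in $J^i$. The covectors, divided by $\delta^i$, define functionals on $J^i/J^{i+1}$. By the same lemma they pair non-degenerately with the $c_{-\mu}x$. So the $c_{-\mu}x$ are linearly independent in $J^i/J^{i+1}$.

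Put $\Pi=\prod_{\ell\mid r,\,g\nmid r}(1-Q^r)^{-1}$. Summed over $i$, these vectors have the generating function $\Pi\ch L$. Counted with the weight $i$, they give $\Xi_3\Pi\ch L$. They span $J^0/J^1$, so $\Delta=\chi_{\ell_4}-\Pi\ch L\ge0$ counts the remaining dimensions in the layers with $i\ge1$. Therefore
\[
\sum_{i\ge1}\ch J^i=\sum_{i\ge1}i\ch(J^i/J^{i+1})\ge\Xi_3\Pi\ch L+\Delta .
\]
With \eqref{upper} this gives $0\le\Delta\le\Xi_3\Delta$. As $\Xi_3$ has no constant term, $\Delta=0$. Thus $\ch L=\chi_{\ell_4}/\Pi$, which is the assertion.\qed

\medskip\noindent{\it Remark.}\
The character is not determined by $\ell_3$ and $\ell_4$ alone. For $q_3=q_4=-1$ it is $1+Q+Q^2+2Q^3+\cdots$. For $q_3=-1$ and $q_4=\gq^{1/2}$ it is $(Q^4;Q^4)_\infty^{-1}\sum_{n\ge0}Q^{n(n+1)/2}=1+Q+Q^3+\cdots$.

\section{Instanton Calculus}
Let $\chi_p(\mathfrak M_{k,M})=p^{kM}\sum_{|\bla|=k}\phi(\cK_\bla)$ be the equivariant $\chi_y$-genus, at $y=p$, of the moduli space of instantons of rank $M$ and charge $k$. The AGT correspondence of \cite{KO} can now be stated without free fields.

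\begin{cor}
Compute $\bra T(u_1)\cdots T(u_M)\ket$ in $\M$, using only \eqref{str} and the highest weight conditions. Its expansion in $\gq$ is
\[
Z^{-M}\prod_{i<j}\Exp(-\sigma u_j/u_i)\sum_{k\ge0}(\gq p^{-M})^k\chi_p(\mathfrak M_{k,M}).
\]
Likewise $\tr_\M Q^dT(u_1)\cdots T(u_M)$ expands to the trace over $\F$, which gives the 6d partition function of \cite[$\S$6.2]{KO}. At an admissible point, $\M$ is irreducible if and only if no positive power of $p$ or of $p^*$ lies in $\gq^\Z$.
\end{cor}
\begin{proof}
The $\gq$-expansion of $\M$ is $\F$, so the first two statements follow from \eqref{F}. The last one follows from Theorem \ref{thm:Kac}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:res}}\label{appA}
Identify $\Z^2$, with its product order, with the monomials in $q_1,q_2$. For a subset, let $\ch$ be the sum of its elements, and $\pi_0$ its number of connected components for nearest neighbor adjacency. By \eqref{F}, poles occur only where $w/z$ is such a monomial. Fix monomials $z_0,w_0$ and put $z=z_0e^{-\varepsilon}$, $w=w_0e^\varepsilon$. To a pair $(\la,\mu)$ we attach the upward closed sets
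\[
\sI=\sI^0\setminus z_0\la,\qquad\sJ=\sJ^0\setminus w_0\mu,\qquad\text{where }\ \sI^0=z_0\Z_{\ge0}^2,\quad\sJ^0=w_0\Z_{\ge0}^2 .
\]
Thus $z_0D_\la=P\ch\sI$ and $w_0D_\mu=P\ch\sJ$.

\medskip\noindent{\it The constant term.}\
By \eqref{E}, $(E_{\la\mu}w_0/z_0)^*=w_0^{-1}\ch\sI^0-(w_0D_\mu)^*\ch\sI$. The polynomial $w_0D_\mu$ is the sum of the minimal elements of $\sJ$ minus the sum of the joins of consecutive ones. The components of $\sJ\setminus\sI$ correspond to the maximal runs of minimal elements outside $\sI$ linked by joins outside $\sI$. So the constant term of $(w_0D_\mu)^*\ch\sI$ is $1-\pi_0(\sJ\setminus\sI)$. Hence
\begin{equation}\label{pi0}
\text{the constant term of }E_{\la\mu}w_0/z_0\text{ is }\ \pi_0(\sJ\setminus\sI)-\pi_0(\sJ^0\setminus\sI^0).
\end{equation}

\noindent{\it Families.}\
Group together the pairs with the same $\sI\cap\sJ$ and $\sI\cup\sJ$. Adjacent elements are comparable, so each component of the symmetric difference lies in $\sI\setminus\sJ$ or in $\sJ\setminus\sI$. The union of $\sI\cap\sJ$ with any set of components is upward closed. The side on which an infinite component lies is fixed by $\sI^0,\sJ^0$. The finite components $C_1,\dots,C_k$ can be distributed freely. A family thus has $2^k$ members, all with the same $|\la|+|\mu|$. Label them by $\xi_a=-\varepsilon$ if $C_a\subset\sI$ and $\xi_a=\varepsilon$ if $C_a\subset\sJ$. Then
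\[
\cD=P\Bigl((e^{-\varepsilon}+e^\varepsilon)\ch(\sI\cap\sJ)+\sum_{C\ \rm infinite}e^{\mp\varepsilon}\ch C+\sum_ae^{\xi_a}\ch C_a\Bigr).
\]
For independent variables $\xi_a$ this is still a Laurent polynomial congruent to $\cU=z+w$ modulo $P$. So $\cK=(\cU\cU^*-\cD\cD^*)/P^*$ is a Laurent polynomial. Let $\cK'$ be the sum of its terms which involve $q_1$ or $q_2$.

By \eqref{pi0}, for the members of the family we have $\cK-\cK'=\sum_ae^{2\xi_a}+\eta$. Here $\eta$ compares the infinite components with the components of $\sI^0\triangle\sJ^0$. Outside a bounded region the symmetric difference consists of at most two half-strips. Hence $\eta=0$, unless $w_0/z_0=(q_1^rq_2^s)^{\pm1}$ with $r,s\ge1$ and the two half-strips lie in different components. In that case we call the family \emph{split}, and $\eta=e^{\mp2\varepsilon}$.

The contribution of the family to $Z^2F$ is
\[
\gq^{|\la|+|\mu|}\phi(\eta)\sum_{\xi_a=\pm\varepsilon}\frac{H(\varepsilon,\xi)}{\xi_1\cdots\xi_k},\qquad
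H=\phi(\cK')\Lambda(\cD)\prod_a\xi_a\phi(e^{2\xi_a}).
\]
The matrix elements of $H$ are holomorphic at $\varepsilon=\xi=0$. So the sum over signs is holomorphic at $\varepsilon=0$, with the value $2^k\partial_{\xi_1}\cdots\partial_{\xi_k}H(0,0)$. Only the split families give poles, and these are simple.

\medskip\noindent{\it The residue.}\
Take a split family for $(z_0,w_0)=(1,q_1^rq_2^s)$. Move from $\sI$ to $\sJ$ the component which is unbounded in the $q_2$ direction. This is a bijection onto the set of all families for $(z_0,w_0)=(q_1^r,q_2^s)$. At $\varepsilon=0$ it preserves $\cD$ as a function of $\xi$. It decreases $\cU$ by $(1-q_1^r)(1-q_2^s)$, and hence decreases $|\la|+|\mu|$ by $rs$. It decreases $\cK$ by
\[
(q_1^r-q_1^{-r})(q_2^s-q_2^{-s})/P^*=\Omega_{rs}.
\]
So the old $H(0,\xi)$ is $\phi(\Omega_{rs}-1)$ times the new one. Finally $(1-e^{-2\varepsilon})\phi(e^{-2\varepsilon})\to[q_3]$, and $[q_3]\,\phi(\Omega_{rs}-1)=R_{rs}$.\qed

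\section{Proof of Lemma \ref{lem:reg}}\label{appB}
\begin{lem}\label{lem:triv}
At an admissible point $\gp$ with $\ell_3,\ell_4<\infty$, the trivial module is not a subquotient of $\M$.
\end{lem}
\begin{proof}
Let $\ch_0$ denote the character of the generalized kernel of $T_0$. Put $\Xi=(\sum_{\ell_3\mid r}+\sum_{\ell_4\mid r})\,Q^r/(1-Q^r)$. Take a line through $\gp$ transversal to the two hypersurfaces on which $q_3$ and $q_4$ remain torsion. We claim that its Jantzen filtration satisfies
\begin{equation}\label{sum}
\sum_{i\ge1}\ch J^i=\Xi\ch\M,\qquad\sum_{i\ge1}\ch_0J^i=\Xi\ch_0\M .
\end{equation}
The first formula is Theorem \ref{thm:Kac}. For the second, note that $T_0$ is self-adjoint. Near $\gp$, its eigenvalues which vanish at $\gp$ define an orthogonal summand of $\M_n$. The determinant of the form on this summand divides $\det G_n$. So it suffices to find its order along each of the two hypersurfaces.

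By Lemma \ref{lem:index}, the Jacobi group changes $T_0$ on $\M_n$ by a conjugation and a non-zero scalar. We may therefore take the hypersurface to be $\gX_\ell$. At its generic point we have $\M=\F$ by Lemma \ref{lem:U}. There the Jantzen filtration is given by the powers of the ideal generated by the $y_{-\ell m}$, which commute with $T_0$. So $T_0$ has the same characteristic polynomial on $\bigoplus_{i\ge1}J_n^i$ as on $\bigoplus_{\ell\mid r,\,s\ge1}\M_{n-rs}$. Counting the roots which vanish at $\gp$ gives \eqref{sum}.

The pairs $(\ch,\ch_0)$ of $L$ and of the trivial module have the constant terms $(1,0)$ and $(1,1)$. They are thus independent over $\Z[[Q]]$. Let $a(Q)$ count the trivial composition factors of $\M$ by degree. By \eqref{sum}, $\Xi a$ counts those of $\bigoplus_{i\ge1}J^i$. All trivial factors of $\M$ lie in $J^1$. Hence $0\le a\le\Xi a$, and $a=0$.
\end{proof}

We now prove Lemma \ref{lem:reg}. The only possible polar divisor through $\gp$ in $\gX_\ell$ is the one on which $q_4$ remains torsion. Admissible points are dense in it, and $\ell_3,\ell_4$ are constant on it. So it suffices to show, for every such $\gp$, that there is no pole along the line of Lemma \ref{lem:minor}. We use the notation of $\S$\ref{sec:J} for this line. Suppose that $k$ is minimal such that $c_{-k}\ket$ has a pole, and put $n=\ell k$.

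\medskip\noindent{\it Step 1.}\
For $0<k'<k$ the operator $c_{-k'}$ sends $T_{-\la}\ket$ to $T_{-\la}c_{-k'}\ket$, so it has no pole. By \eqref{tri}, the regular vectors form a basis of $\cL_j$ for $j<n$. In $\cL_n$ they span a sublattice of colength $\iota>0$, because it does not contain $T_{-k}^\ell\ket$.

By Lemma \ref{lem:triv} we can write $\ch J^0=a\ch L$ and $\sum_{i\ge1}\ch J^i=b\ch L$. Here $a=\sum a_jQ^j$ and $b=\sum b_jQ^j$ count composition factors by their lowest degree, and $b_j\ge a_j\ge0$ for $j>0$. Lemma \ref{lem:minor} gives
\[
b=\Xi_4\,a-2\iota Q^n+O(Q^{n+1}),\qquad\Xi_4\in Q^{\ell_4}\Z[[Q^{\ell_4}]].
\]
By induction, $a_j=0$ whenever $j<n$ and $\ell_4\nmid j$. Then $b_n\ge0$ forces $\ell_4\mid n$.

\medskip\noindent{\it Step 2.}\
Let $v\in\M_n$ be the leading Laurent coefficient of $c_{-k}\ket$ at $\gp$. It satisfies $T_0v=v$ and $T_jv=0$ for $j>0$. By shift invariance, the coordinates of $c_{-k}\ket$ with $l(\la)=\ell$ already occur in $c_{-k+1}\ket$, so they have no pole. Hence the largest length $m$ of a partition occurring in $v$ satisfies $0<m<\ell$.

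Let $\M^{\le m}$ be the span of the $T_{-\la}\ket$ with $l(\la)\le m$. The formula
\[
\theta_m(T_{k_1}\cdots T_{k_m}\ket)=T_{k_1+1}\cdots T_{k_m+1}\ket
\]
defines a linear operator on $\M^{\le m}$. Indeed \eqref{str} is shift invariant, and the shift preserves the set of ordered words with $k_m>0$. For $x\in\M^{\le m}$ we have
\[
\theta_{m+1}(T_jx)=T_{j+1}\theta_m(x),\qquad\theta_{m+1}(x)=0,
\]
where the second equality follows by writing $\ket=T_0\ket$. Consequently $\theta_m(v)$ is killed by all $T_j$ with $j>0$.

The vector $\theta_m(v)$ is a non-zero combination of $T_{-\la}\ket$ with $|\la|=n-m$ and $l(\la)<\ell$. These partitions are regular, so its image in $J^0=\cL/\varepsilon\cL$ is non-zero. Thus $a_{n-m}>0$, and Step 1 gives $\ell_4\mid m$. This contradicts $0<m<\ell_3\le\ell_4$.\qed

\end{document}
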